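\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\title{Complex frames, Lie derivatives,\\ and the Ricci form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{PARA}{}[section]
\newtheorem{lemma}[PARA]{Lemma}
\newtheorem{corollary}[PARA]{Corollary}
\newtheorem{remark}[PARA]{Remark}
\newtheorem{example}[PARA]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Jhat}{{\widehat{J}}}
\newcommand{\tabla}{{\widetilde{\nabla}}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SL}{\mathrm{SL}}
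\newcommand{\ad}{\mathrm{ad}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
Garc\'{\i}a-Prada, Salamon, and Trautwein showed that the exact volume
preserving diffeomorphisms act on almost complex structures with twice
the Ricci form as a moment map. We give a short proof. It rests on a
single identity for two derivations of a vector bundle with a complex
frame. For two covariant derivatives the identity produces a local
primitive of the Ricci form that involves no connection. For a time
derivative and a Lie derivative it produces the moment map equation.
\end{abstract}


\section{Introduction}\label{sec:INTRO}

The starting point of this note is a formula of Koszul~\cite{KOSZUL},
which expresses the Ricci form of a homogeneous complex manifold through
Lie brackets alone. A local version of this formula holds for every
almost complex structure, every volume form, and every complex frame.
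In this version the Ricci form is easy to differentiate, and one obtains
a short proof of the main theorem of Garc\'{\i}a-Prada, Salamon, and
Trautwein~\cite{GST}.

Throughout, $M$ is a closed connected oriented manifold of
dimension~$2\sn$, $\rho$~is a positive volume form, and $\sJ(M)$ is the
set of almost complex structures that induce the given orientation.
A tangent vector to $\sJ(M)$ at~$J$ is an endomorphism $\Jhat$ of~$TM$
with $\Jhat J=-J\Jhat$, and the symplectic form of $\sJ(M)$ is
$$
\Om_{\rho,J}(\Jhat_1,\Jhat_2)
:=\tfrac12\int_M\trace\bigl(\Jhat_1J\Jhat_2\bigr)\rho.
$$
Choose a torsion-free connection $\nabla$ on $TM$ with $\nabla\rho=0$,
for instance the Levi-Civita connection of a metric with volume
form~$\rho$. As in~\cite{GST}, put
\begin{equation}\label{eq:TAU}
\begin{split}
\tau^\nabla(u,v)
&:=\trace\bigl(JR^\nabla(u,v)\bigr)
+\tfrac12\trace\bigl((\nabla_uJ)J(\nabla_vJ)\bigr),\\
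\lambda^\nabla(v)
&:=\trace\bigl(w\mapsto(\nabla_wJ)v\bigr)
\end{split}
\end{equation}
for $u,v\in\Vect(M)$, and call
$$
\Ric_{\rho,J}:=\tfrac12\bigl(\tau^\nabla+d\lambda^\nabla\bigr)
$$
the {\bf Ricci form}. The following is Theorem~A of~\cite{GST}.

\medskip\noindent{\bf Theorem~A (The Ricci Form).}
{\it Let $J\in\sJ(M)$.

\smallskip\noindent{\bf (i)}
$\Ric_{\rho,J}$ is closed and does not depend on~$\nabla$.
For $\phi\in\Diff(M)$ and $h\in\Om^0(M)$,
$$
\Ric_{\phi^*\rho,\phi^*J}=\phi^*\Ric_{\rho,J},\qquad
\Ric_{e^h\rho,J}=\Ric_{\rho,J}+\tfrac12d(dh\circ J).
$$

\smallskip\noindent{\bf (ii)}
The de Rham class of $\Ric_{\rho,J}$ is $2\pi c_1(TM,J)$.

\smallskip\noindent{\bf (iii)}
Twice the Ricci form is a moment map for the exact volume preserving
diffeomorphisms. That is, if $v\in\Vect(M)$ and
$\alpha\in\Om^{2\sn-2}(M)$ are related by $\iota(v)\rho=d\alpha$,
then along every smooth path $J_t$ in $\sJ(M)$,}
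\begin{equation}\label{eq:MOMENT}
\frac{d}{dt}\int_M2\Ric_{\rho,J_t}\wedge\alpha
=\Om_{\rho,J_t}(\p_tJ_t,\cL_vJ_t).
\end{equation}

\begin{proof}
See Section~\ref{sec:RICCI}.
\end{proof}

Write $f_v$ for the divergence of a vector field~$v$, so that
$\cL_v\rho=f_v\rho$. The proof of Theorem~A leads to the expression
\begin{equation}\label{eq:LAMBDA}
\Lambda_\rho(J,\Jhat)(v)
:=f_{\Jhat v}+\tfrac12\trace\bigl(\Jhat J\cL_vJ\bigr).
\end{equation}
Part~(i) of the next theorem identifies it with the $1$-form of the same
name in~\cite{GST}, and parts~(iii) and~(iv) are Theorem~B of that paper.

\medskip\noindent{\bf Theorem~B (The one-form $\Lambda_\rho$).}
{\it Let $J\in\sJ(M)$, $\Jhat\in T_J\sJ(M)$, and $v\in\Vect(M)$.

\smallskip\noindent{\bf (i)}
For each torsion-free connection $\nabla$ with $\nabla\rho=0$,
$$
\Lambda_\rho(J,\Jhat)(v)
=\trace\bigl(w\mapsto(\nabla_w\Jhat)v\bigr)
+\tfrac12\trace\bigl(\Jhat J\nabla_vJ\bigr).
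$$
For $\phi\in\Diff(M)$ and $h\in\Om^0(M)$,
$$
\Lambda_{\phi^*\rho}(\phi^*J,\phi^*\Jhat)=\phi^*\Lambda_\rho(J,\Jhat),
\qquad
\Lambda_{e^h\rho}(J,\Jhat)=\Lambda_\rho(J,\Jhat)+dh\circ\Jhat.
$$

\smallskip\noindent{\bf (ii)}
The derivative of $J\mapsto2\Ric_{\rho,J}$ in the direction $\Jhat$
is $d\Lambda_\rho(J,\Jhat)$, and
\begin{equation}\label{eq:PAIRING}
\int_M\Lambda_\rho(J,\Jhat)\wedge\iota(v)\rho
=\Om_{\rho,J}(\Jhat,\cL_vJ).
\end{equation}

\smallskip\noindent{\bf (iii)}
$\Lambda_\rho(J,\cL_vJ)=2\iota(v)\Ric_{\rho,J}-df_v\circ J+df_{Jv}$.

\smallskip\noindent{\bf (iv)}
If $J=J(s,t)$ depends smoothly on two real parameters, then}
$$
\p_s\Lambda_\rho(J,\p_tJ)-\p_t\Lambda_\rho(J,\p_sJ)
+\tfrac12d\,\trace\bigl((\p_sJ)J(\p_tJ)\bigr)=0.
$$

\begin{proof}
See Section~\ref{sec:LAMBDA}.
\end{proof}

Together with equation~\eqref{eq:TABLA} and
Corollary~\ref{cor:HERMITIAN} below, these theorems contain every
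assertion of~\cite[Theorems~2.6 and~2.7]{GST}. We do not revisit the
applications to Teichm\"uller space.

Theorem~A goes back to Donaldson's theory of sections of
$\SL(2\sn,\R)$-bundles with symplectic fibers~\cite{DON3}, and it
implies the theorem of Fujiki~\cite{FUJIKI} and Donaldson~\cite{DON2}
on scalar curvature. The direct proof in~\cite{GST}, on which the later
papers~\cite{GS,GOTO} rely, has three main computations. The first
follows $\tau^\nabla$ and $\lambda^\nabla$ along a path of connections,
the second matches the variation of $\tau^\nabla$ with an exterior
derivative by commuting covariant derivatives of~$J$, and the third
expands the curvature tensor of $\nabla-\tfrac12J\nabla J$. The proof
there of parts~(iii) and~(iv) of Theorem~B takes six further steps.
Here all of this is replaced by substitutions into Lemma~\ref{le:KEY},
whose proof is one matrix calculation. Beyond basic calculus on
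manifolds we quote only the Chern--Weil formula for~$c_1$.

Several ingredients have appeared before. For unitary frames on an almost
Hermitian manifold, a primitive of the Chern--Ricci form in terms of
brackets is given by Vezzoni~\cite{VEZZONI} and
Lauret~\cite[Appendix]{LAURET}, and Lemma~\ref{le:PRIMITIVE} is a
metric-free form of their formula. The matrix
identity~\eqref{eq:MATRIX} is the formula for the symplectic form of a
co-adjoint orbit in~\cite[Lemma~2.1]{GST}, and~\eqref{eq:LAMBDA} occurs
as an intermediate step in the proof of~\cite[Theorem~2.6]{GST}.
In the almost K\"ahler setting, first variations were computed through the
(anti)canonical bundle by Mohsen (see~\cite[\S2.3]{VERNIER}) and
Pali~\cite{PALI}. Conceptual approaches to moment maps of this kind
are due to Diez and Ratiu~\cite{DR}, who use differential characters,
and to Dervan and Hallam~\cite{DH}, who use equivariant Chern--Weil theory
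on the universal family of structures compatible with a symplectic form.
Our argument shares with~\cite{DH} the idea of treating a family of
almost complex structures as one complex vector bundle. What it adds is
the observation that, in an arbitrary complex frame, a single identity
applies equally to covariant derivatives, Lie derivatives, and
derivatives in parameters. No metric, equivariant form, or connection on
the family is then needed.


\section{The Ricci form}\label{sec:RICCI}

Traces are taken over $\R$, and square brackets always denote commutators
of operators. For vector fields $u,v$ we have
$\cL_{\cL_uv}=[\cL_u,\cL_v]$, and curvature is
$R^\nabla(u,v)=[\nabla_u,\nabla_v]-\nabla_{\cL_uv}$. The endomorphism
$w\mapsto\nabla_wv$ is denoted by~$\nabla v$. If $\nabla$ is torsion-free
and $\nabla\rho=0$, then
\begin{equation}\label{eq:BASIC}
\cL_v=\nabla_v-\nabla v\quad\mbox{on vector fields},\qquad
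f_v=\trace(\nabla v).
\end{equation}
The three lemmas below are local and make no use of the orientation.


\subsection*{Complex frames}

Let $E\to N$ be a real vector bundle of rank $2\sn$ with a complex
structure~$J$. A {\bf complex frame} is a frame $e_1,\dots,e_{2\sn}$
of~$E$ with $e_{\sn+i}=Je_i$ for $i\le\sn$. Such frames exist locally.
A {\bf derivation} of $E$ over a vector field $x\in\Vect(N)$ is an
$\R$-linear operator $X$ on sections such that
$X(h\sigma)=(\cL_xh)\sigma+hX\sigma$ for all functions $h$ and
sections~$\sigma$. Given a complex frame, associate to $X$ the function
$$
\theta(X):=\trace(JA),\qquad
\mbox{where $A$ is the endomorphism with }Ae_i=Xe_i.
$$
Then $\theta$ is linear over functions on~$N$. An endomorphism $\Phi$ is a
derivation over the zero vector field, and $\theta(\Phi)=\trace(J\Phi)$.

\begin{lemma}\label{le:KEY}
If $X$ and $Y$ are derivations over $x$ and $y$, then
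\begin{equation}\label{eq:KEY}
\cL_x\theta(Y)-\cL_y\theta(X)
=\theta([X,Y])+\tfrac12\trace\bigl([X,J]J[Y,J]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Use the frame to trivialize $E$. Then $J$ is a constant matrix, and
$X=\cL_x+A$ and $Y=\cL_y+B$ with matrix valued functions $A$ and~$B$.
Thus $[X,J]=[A,J]$, $[Y,J]=[B,J]$, and
$[X,Y]=\cL_{\cL_xy}+\cL_xB-\cL_yA+[A,B]$. The last formula gives
$$
\theta([X,Y])=\cL_x\theta(Y)-\cL_y\theta(X)+\trace\bigl(J[A,B]\bigr).
$$
Since $J^2=-1$, we have $[A,J]J[B,J]=AJB-JAJBJ-ABJ-JAB$, and so
\begin{equation}\label{eq:MATRIX}
\tfrac12\trace\bigl([A,J]J[B,J]\bigr)
=\trace(JBA)-\trace(JAB)
=-\trace\bigl(J[A,B]\bigr).
\end{equation}
Adding the last two displayed equations proves Lemma~\ref{le:KEY}.
\end{proof}


\subsection*{A local primitive}

Fix a complex frame of $(TM,J)$ over an open set $U\subset M$.
For $v\in\Vect(U)$ the Lie derivative $\cL_v$ is a derivation of $TU$
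over~$v$, so we may define
\begin{equation}\label{eq:a}
a(v):=f_{Jv}+\theta(\cL_v).
\end{equation}

\begin{lemma}\label{le:PRIMITIVE}
The formula~\eqref{eq:a} defines a $1$-form on $U$, and
$da=2\Ric_{\rho,J}$.
\end{lemma}

\begin{proof}
For any connection $\nabla$ on $TM$ consider the $1$-form
$\theta^\nabla(v):=\theta(\nabla_v)$. Take $X=\nabla_u$ and $Y=\nabla_v$
in Lemma~\ref{le:KEY}. Since $[X,J]=\nabla_uJ$, $[Y,J]=\nabla_vJ$, and
$[X,Y]=R^\nabla(u,v)+\nabla_{\cL_uv}$, the result is
\begin{equation}\label{eq:dTHETA}
d\theta^\nabla=\tau^\nabla,
\end{equation}
with $\tau^\nabla$ given by~\eqref{eq:TAU}.
If $\nabla$ is torsion-free and $\nabla\rho=0$, then~\eqref{eq:BASIC} gives
$$
f_{Jv}=\lambda^\nabla(v)+\trace(J\circ\nabla v),\qquad
\theta(\cL_v)=\theta^\nabla(v)-\trace(J\circ\nabla v).
$$
Hence $a=\theta^\nabla+\lambda^\nabla$, and Lemma~\ref{le:PRIMITIVE}
follows from~\eqref{eq:dTHETA}.
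\end{proof}


\subsection*{The Ricci form as a moment map}

A smooth path $J_t$ is a complex structure on the pullback of $TM$ to
$\R\times M$. Choose a complex frame of this bundle over a product
$I\times U$, where $I$ is an interval, and let $a_t\in\Om^1(U)$ be the
form~\eqref{eq:a} at time~$t$. The symbol $d$ continues to denote the
differential on~$M$.

\begin{lemma}\label{le:VARIATION}
On $U$ we have $\p_ta_t=\Lambda_\rho(J_t,\p_tJ_t)+d\bigl(\theta(\p_t)\bigr)$.
\end{lemma}

\begin{proof}
For $v\in\Vect(U)$ the operators $\p_t$ and $\cL_v$ on time dependent
vector fields are commuting derivations. So Lemma~\ref{le:KEY} reads
$$
\p_t\theta(\cL_v)
=\cL_v\theta(\p_t)+\tfrac12\trace\bigl((\p_tJ_t)J_t(\cL_vJ_t)\bigr).
$$
Add $\p_tf_{J_tv}=f_{(\p_tJ_t)v}$ and compare with~\eqref{eq:LAMBDA}.
This proves Lemma~\ref{le:VARIATION}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We prove part~(i). Locally $2\Ric_{\rho,J}=da$, and the definition of $a$
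involves no connection. So the Ricci form is closed and independent
of~$\nabla$. Divergence and Lie derivative are natural, so pulling back
$\rho$, $J$, and the frame by $\phi$ replaces $a$ by~$\phi^*a$.
Replacing $\rho$ by $e^h\rho$ adds $dh(w)$ to the divergence of
any vector field~$w$, and hence adds $dh\circ J$ to~$a$. This proves~(i).

We prove part~(ii). As $\nabla_uJ$ anticommutes with~$J$, it has trace
zero and the connection $\tabla:=\nabla-\tfrac12J\nabla J$ satisfies
$\tabla J=0$. Therefore
$\theta^\tabla=\theta^\nabla+\tfrac12\trace(\nabla J)=\theta^\nabla$.
Equation~\eqref{eq:dTHETA}, applied to both connections, gives
$\tau^\nabla=\tau^\tabla=\trace(JR^\tabla)$. Thus
\begin{equation}\label{eq:TABLA}
\Ric_{\rho,J}=\tfrac12\bigl(\trace(JR^\tabla)+d\lambda^\nabla\bigr).
\end{equation}
By the Chern--Weil formula~\cite[Chapter~XII]{KN}, for any complex
connection with curvature $R$ the form $\frac{\bi}{2\pi}\trace_\C(R)$
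represents the real class~$c_1$. So does its real part, which is
$\frac{1}{4\pi}\trace(JR)$. Hence~\eqref{eq:TABLA} proves~(ii).

We prove part~(iii). The expression $\Lambda:=\Lambda_\rho(J_t,\p_tJ_t)$
is defined on all of $M$ by~\eqref{eq:LAMBDA}. Lemmas~\ref{le:PRIMITIVE}
and~\ref{le:VARIATION} show that it is a $1$-form and that
\begin{equation}\label{eq:dLAMBDA}
2\p_t\Ric_{\rho,J_t}=d\Lambda.
\end{equation}
By Stokes' theorem,
$$
\frac{d}{dt}\int_M2\Ric_{\rho,J_t}\wedge\alpha
=\int_M\Lambda\wedge d\alpha
=\int_M\Lambda\wedge\iota(v)\rho
=\int_M\Lambda(v)\rho.
$$
The divergence in~\eqref{eq:LAMBDA} integrates to zero, so the right hand
side equals $\Om_{\rho,J_t}(\p_tJ_t,\cL_vJ_t)$. This proves~(iii) and
Theorem~A.
\end{proof}

\begin{remark}\label{rmk:MOMENT}\rm
The term moment map has the same meaning here as in~\cite{GST}.
Equation~\eqref{eq:MOMENT} holds on all of $\sJ(M)$, and the map
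$J\mapsto2\Ric_{\rho,J}$ is equivariant under volume preserving
diffeomorphisms by part~(i). Its values are exact $2$-forms, and so pair
with $v$ independently of the choice of~$\alpha$, precisely where the
real first Chern class vanishes. For $\sn>1$ Goto~\cite{GOTO} shows that
the other components of $\sJ(M)$ admit no equivariant moment map with
values in the dual of the Lie algebra.
\end{remark}

\begin{example}\label{ex:KOSZUL}\rm
For left invariant $J$, $\rho$, $e_i$, and $v$ on a Lie group, with
$\ad(v):=\cL_v$ acting on the Lie algebra, equation~\eqref{eq:a} becomes
$$
a(v)=\trace\bigl(J\,\ad(v)\bigr)-\trace\bigl(\ad(Jv)\bigr).
$$
Up to sign this is Koszul's $1$-form. In a holomorphic chart of a complex
manifold, with the coordinate frame and with $\rho$ equal to $e^h$ times
the Euclidean volume form, one has $a=dh\circ J$. This gives the classical
formula $\Ric_{\rho,J}=-\bi\p\bar\p h$.
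\end{example}


\section{The one-form $\Lambda_\rho$}\label{sec:LAMBDA}

Nothing in this section is needed for Theorem~A. It shows that the
remaining identities come from the same three lemmas.

\begin{proof}[Proof of Theorem~B]
We prove part~(i). By~\eqref{eq:BASIC} we have
$\cL_vJ=\nabla_vJ-[\nabla v,J]$, and $J\Jhat J=\Jhat$ implies
$\trace(\Jhat J[\nabla v,J])=2\,\trace(\Jhat\circ\nabla v)$. Hence
\begin{equation*}
\begin{split}
\tfrac12\trace\bigl(\Jhat J\cL_vJ\bigr)
&=\tfrac12\trace\bigl(\Jhat J\nabla_vJ\bigr)-\trace(\Jhat\circ\nabla v),\\
f_{\Jhat v}
&=\trace\bigl(w\mapsto(\nabla_w\Jhat)v\bigr)+\trace(\Jhat\circ\nabla v).
\end{split}
\end{equation*}
The sum is the first formula in~(i). The other two are read off
from~\eqref{eq:LAMBDA}, just as part~(i) of Theorem~A was read off
from~\eqref{eq:a}.

Part~(ii) consists of equation~\eqref{eq:dLAMBDA} and the integral
of~\eqref{eq:LAMBDA} against~$\rho$.

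We prove part~(iii). Choose a complex frame near a point of $M$, and pull
back $\rho$, $J$, and the frame by the flow $\phi_t$ of~$v$. Write
$\phi_t^*\rho=e^{h_t}\rho$ and $J_t:=\phi_t^*J$, and let $a_t$ be the
form~\eqref{eq:a} of $\rho$, $J_t$, and the frame $\phi_t^*e_i$.
By the proof of part~(i) of Theorem~A, near that point and for small~$t$,
$$
\phi_t^*a=a_t+dh_t\circ J_t.
$$
At $t=0$ we have $h_t=0$, $\p_th_t=f_v$, and
$\theta(\p_t)=\theta(\cL_v)=a(v)-f_{Jv}$. So Lemma~\ref{le:VARIATION} gives
$$
\cL_va=\Lambda_\rho(J,\cL_vJ)+d\bigl(a(v)\bigr)-df_{Jv}+df_v\circ J.
$$
By Cartan's formula the left hand side is
$2\iota(v)\Ric_{\rho,J}+d(a(v))$. This proves~(iii).

We prove part~(iv). Choose a local complex frame over $\R^2\times M$.
By Lemma~\ref{le:VARIATION} the equation $\p_s\p_ta=\p_t\p_sa$ says that
$$
\p_s\Lambda_\rho(J,\p_tJ)-\p_t\Lambda_\rho(J,\p_sJ)
+d\bigl(\p_s\theta(\p_t)-\p_t\theta(\p_s)\bigr)=0.
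$$
By Lemma~\ref{le:KEY} with $X=\p_s$ and $Y=\p_t$, the function under $d$
is $\tfrac12\trace((\p_sJ)J(\p_tJ))$. This proves~(iv) and Theorem~B.
\end{proof}

\begin{corollary}\label{cor:HERMITIAN}
Suppose that $\om$ is a $J$-compatible nondegenerate $2$-form with
$\om^\sn/\sn!=\rho$ and that $\nabla$ is the Levi-Civita connection of
$\inner{\cdot}{\cdot}:=\om(\cdot,J\cdot)$. Then the connection $\tabla$
in~\eqref{eq:TABLA} is Hermitian. If $d\om=0$, then $\lambda^\nabla=0$
and $\Ric_{\rho,J}=\tfrac12\trace(JR^\tabla)$.
\end{corollary}

\begin{proof}
The endomorphisms $J$ and $\nabla_uJ$ are skew-adjoint and anticommute,
so their product is skew-adjoint. Hence $\tabla$ preserves the metric as
well as~$J$. Since $\om=\inner{J\cdot}{\cdot}$, in an orthonormal frame
we have
$$
\lambda^\nabla(v)
=\sum_i\inner{(\nabla_{e_i}J)v}{e_i}
=-\sum_i(\nabla_{e_i}\om)(e_i,v)
=(d^*\om)(v).
$$
If $\om$ is closed, then so is ${*\om}=\om^{\sn-1}/(\sn-1)!$, and thus
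$d^*\om=0$. With~\eqref{eq:TABLA} this proves
Corollary~\ref{cor:HERMITIAN}.
\end{proof}


\end{document}
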